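\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Partitioning graphs into parts with smaller clique minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\begin{abstract}
Ding, Oporowski, Sanders and Vertigan conjectured that every graph with no $K_t$ minor can be partitioned into $t-s+1$ induced subgraphs with no $K_s$ minor. We prove that
$$2(t-s)+1$$
parts suffice for all $t\geq s\geq 3$. The previous bounds in terms of $t-s$ were exponential.
\end{abstract}
\maketitle

\section{Introduction}

Graphs in this paper are finite, with no loops or parallel edges. For integers $t\geq s\geq 2$, let $p(t,s)$ be the least integer $p$ such that the vertex set of every graph with no $K_t$ minor can be partitioned into at most $p$ sets, each inducing a graph with no $K_s$ minor. In this notation, Hadwiger's conjecture~\cite{Had} says that $p(t,2)=t-1$. In 2000 Ding, Oporowski, Sanders and Vertigan~\cite{DOSV} proposed the following generalization. (See also the survey~\cite{Sey}.)

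\begin{conj}[\cite{DOSV}]\label{c:dosv}
For all integers $t\geq s\geq 2$ we have $p(t,s)\leq t-s+1$.
\end{conj}

The case $s=2$ was recently disproved by OpenAI~\cite{OAI}, but the conjecture is open for $s\geq3$.

When $s$ is small compared with $t$, the conjecture is now known up to a constant factor. Norin and Steiner~\cite{NorSte} proved that $p(t,2)=O(t)$, and Norin~\cite{Nor} then showed that $p(t,2)\leq 3t-5$. Wood~\cite{Woo} refined Norin's argument, and his results on clustered colouring imply that $p(t,3)\leq 2t-3$.

These bounds do not improve as $s$ approaches $t$, and in that range much less has been known. The conjecture was proved for $s=t-1$ in~\cite{DOSV}, and for $s=t-2$ by Gon\c{c}alves~\cite{Gon}. Applying these two results repeatedly gives
\begin{equation}\label{e:old}
p(s+k,s)\leq
\begin{cases}
3^{k/2} & \text{if $k$ is even,}\\
2\cdot 3^{(k-1)/2} & \text{if $k$ is odd.}
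\end{cases}
\end{equation}
To our knowledge, no bound depending only on $k$ and growing more slowly than exponentially has appeared.

\vskip 5pt

We prove a linear bound. It establishes Conjecture~\ref{c:dosv} within a factor of two for every $s\geq 3$.

\begin{thm}\label{t:main}
Let $t\geq s\geq3$ be integers, and let $G$ be a graph with no $K_t$ minor. Then $V(G)$ can be partitioned into at most $2(t-s)+1$ sets, each inducing a graph with no $K_s$ minor.
\end{thm}

Theorem~\ref{t:main} improves \eqref{e:old} for every $k\geq5$. The graph $K_{k+2}$ cannot be partitioned into fewer than $k/2+1$ induced forests, and so
$$\frac k2+1\;\leq\;\max_{s\geq3}\,p(s+k,s)\;\leq\;2k+1.$$
Thus the worst-case number of parts needed to lower the order of the excluded clique minor by $k$ is $\Theta(k)$. We have not been able to remove the factor two, and so Conjecture~\ref{c:dosv} itself remains open for $s\geq 3$.

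Our proof builds on Norin's method~\cite{Nor}, which develops an argument of Reed and Seymour~\cite{ReeSey}, and for which we follow Wood's account~\cite{Woo}. We combine it with an argument about minimal separating sets due to Illingworth, Scott and Wood~\cite{ISW}.

\section{Proof of Theorem~\ref{t:main}}

We first fix some terms and describe the plan. A set of vertices of $G$ is \emph{connected} if it is non-empty and induces a connected subgraph. We identify components with their vertex sets. Two disjoint sets \emph{touch} if some edge has an end in each, and a vertex $v\notin P$ \emph{touches} $P$ if it has a neighbour in $P$. A \emph{model} is a family of connected sets that are pairwise disjoint and pairwise touch. So $G$ has a $K_t$ minor if and only if it has a model with $t$ members.

Let $k=t-s$. We colour $G$ in steps. For each component $C$ of the uncoloured graph we keep two models outside $C$. A member of one model may intersect members of the other. Each member has its own colour, which is forbidden on its neighbours in $C$. Norin showed that one can always either colour a path and add it to a member of each model, or colour one vertex and make it a new member of one of the models.

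In his argument the models may grow to about $t$ members each, whereas we allow each only $k$ members. When this restriction stops the process, we consider the vertices of $C$ that touch all the members of at least one model. The new observation is that these vertices together induce a graph with no $K_s$ minor, although no single model need be touched by all of them. Moreover, deleting them breaks $C$ into pieces, each of which has lost contact with some member of a model. We give a minimal subset with the latter property a spare colour, and in each piece we recover the colour of the lost member. (Wood~\cite[Section 3]{Woo} uses a separator among the common neighbours of one model, when that model has nearly the largest possible size.)

\vskip 10pt

We turn to the details. Let $C\subseteq V(G)$ be connected, and let $\mc F$ be a family of subsets of $V(G)-C$. We denote by $X_C(\mc F)$ the set of vertices of $C$ that touch every member of $\mc F$. In particular, $X_C(\emptyset)=C$. An \emph{$\mc F$-connector} in $C$ is a connected subset of $C$ that touches every member of $\mc F$.

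For $P,Q\subseteq V(G)-C$, a \emph{$(P,Q)$-link} in $C$ is an induced path of $G[C]$ with distinct ends $p$ and $q$, such that $p$ is the only vertex of the path that touches $P$, and $q$ is the only vertex of the path that touches $Q$.

Our first lemma describes what happens when there are no links. The proof of its first part is Norin's; see~\cite[Lemma 8]{Woo}.

\begin{lem}\label{l:nolink}
Let $C\subseteq V(G)$ be connected, and let $\mc A$ and $\mc B$ be families of subsets of $V(G)-C$. Suppose that there is no $(P,Q)$-link in $C$ with $P\in\mc A$ and $Q\in\mc B$. Let $A=X_C(\mc A)$ and $B=X_C(\mc B)$. Then
\begin{description}
\item[(i)] every $(\mc A\cup\mc B)$-connector in $C$ meets $A\cup B$, and
\item[(ii)] no edge has one end in $A-B$ and the other in $B-A$.
\end{description}
\end{lem}

\begin{proof}
It suffices to prove (i) for a connector $T$ that is minimal under inclusion. If $|T|=1$ then $T\subseteq A$, so assume that $|T|\geq2$. Let $x$ be a leaf of a spanning tree of $G[T]$. The set $T-\{x\}$ is connected but is not a connector. Hence some $P\in\mc A\cup\mc B$ is touched by $x$ and by no other vertex of $T$. By symmetry we may assume that $P\in\mc A$.

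Suppose that $x$ does not touch some $Q\in\mc B$. Since $T$ touches $Q$, we can take a shortest path in $G[T]$ from $x$ to a vertex that touches $Q$. This path is a $(P,Q)$-link, a contradiction. Therefore $x\in B$, which proves (i).

For (ii), suppose that $u\in A-B$ is adjacent to $v\in B-A$. Choose $P\in\mc A$ not touched by $v$, and $Q\in\mc B$ not touched by $u$. Then $u$ touches $P$ and $v$ touches $Q$, so the edge $uv$ is a $(P,Q)$-link, again a contradiction.
\end{proof}

The second part of the lemma lets us use a single colour for $A$ and $B$.

\begin{cor}\label{c:free}
Let $s\geq1$ and $k\geq0$ be integers, and let $G$ have no $K_{s+k}$ minor. Let $C,\mc A,\mc B,A,B$ be as in Lemma~\ref{l:nolink}. Suppose further that $\mc A$ and $\mc B$ are models, that $|\mc A|\geq k$ if $A\neq\emptyset$, and that $|\mc B|\geq k$ if $B\neq\emptyset$. Then $G[A\cup B]$ has no $K_s$ minor.
\end{cor}

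\begin{proof}
Suppose that $\mc S$ is a model with $s$ members, all contained in $A\cup B$. A member of $\mc S$ disjoint from $A$ lies in $B-A$, and a member disjoint from $B$ lies in $A-B$. If there were members of both kinds, they would be distinct, and so would touch, contrary to Lemma~\ref{l:nolink}(ii).

By symmetry we may therefore assume that every member of $\mc S$ meets $A$. Then $A\neq\emptyset$, and so $|\mc A|\geq k$. Each member of $\mc S$ lies in $C$ and contains a vertex of $A$, so it is disjoint from and touches each member of $\mc A$. Thus $\mc S\cup\mc A$ is a model with at least $s+k$ members, a contradiction.
\end{proof}

The set that receives the spare colour need not be connected. The next lemma, which follows the argument of Illingworth, Scott and Wood~\cite{ISW}, shows that it can nevertheless be placed inside a member of a model, in a way that depends on the component to be coloured next.

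\begin{lem}\label{l:replace}
Let $C\subseteq V(G)$ be connected, and let $\mc F$ be a family of connected subsets of $V(G)-C$, each touching $C$. Let $Y\subseteq C$ be minimal under inclusion such that $Y$ meets every $\mc F$-connector in $C$. Then $Y\neq\emptyset$. Moreover, for every component $H$ of $G[C-Y]$ there exist $R\in\mc F$ not touching $H$, and a connected set $R'$, such that
$$R\cup Y\subseteq R'\subseteq R\cup(C-H).$$
\end{lem}

\begin{proof}
The set $C$ is itself a connector, so $Y\neq\emptyset$. Let $H$ be a component of $G[C-Y]$. As $H$ is disjoint from $Y$, it is not a connector, and so some $R\in\mc F$ does not touch $H$.

Let $y\in Y$. By the minimality of $Y$ there is a connector $T_y$ with $T_y\cap Y=\{y\}$. Let $L_y$ be the vertex set of a path in $G[T_y]$ from $y$ to a vertex that touches $R$. If $L_y\neq\{y\}$, then $L_y-\{y\}$ is a connected subset of $C-Y$ that touches $R$, so it lies in a component of $G[C-Y]$ other than $H$. In either case $L_y\subseteq C-H$, and $R\cup L_y$ is connected. Hence $R'=R\cup\bigcup_{y\in Y}L_y$ is as required.
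\end{proof}

We can now state the lemma that we prove by induction. Let $k\geq0$ be an integer. A \emph{$k$-frame} for a set $C\subseteq V(G)$ consists of
\begin{itemize}
\item disjoint sets $I,J\subseteq\{1,\ldots,2k+1\}$ with $|I|\leq k$ and $|J|\leq k$, and
\item a set $P_i\subseteq V(G)-C$ for each $i\in I\cup J$,
\end{itemize}
such that $(P_i:i\in I)$ and $(P_j:j\in J)$ are models. We call the elements of $I\cup J$ the \emph{indices} of the frame. Nothing is required of $P_i\cap P_j$ when $i\in I$ and $j\in J$.

A colouring of a subset of $C$ with colours from $\{1,\ldots,2k+1\}$ \emph{respects} the frame if, for every index $i$, no vertex of colour $i$ touches $P_i$. Colourings need not be proper.

\begin{lem}\label{l:main}
Let $s\geq3$ and $k\geq0$ be integers, and let $G$ be a graph with no $K_{s+k}$ minor. For every connected set $C\subseteq V(G)$ and every $k$-frame for $C$, there is a colouring of $C$ with colours from $\{1,\ldots,2k+1\}$ that respects the frame, and in which every colour class induces a graph with no $K_s$ minor.
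\end{lem}

\begin{proof}
Call a colouring \emph{good} if each of its classes induces a graph with no $K_s$ minor. We use induction on $|C|$. Let the frame be given by $I$, $J$ and the sets $P_i$. An index $i$ such that $P_i$ does not touch $C$ places no condition on the colouring, and can be removed. So we may assume that every $P_i$ touches $C$.

We will find a non-empty set $Z\subseteq C$ and a good colouring of $Z$ that respects the frame. For each component $H$ of $G[C-Z]$ we will also find a $k$-frame for $H$, with sets denoted by $P^H_i$, such that
\begin{description}
\item[(a)] if $i\in I\cup J$ and $P_i$ touches $H$, then $i$ is an index of the new frame and $P_i\subseteq P_i^H$, and
\item[(b)] if $z\in Z$ has colour $i$, then $i$ is an index of the new frame and $z\in P_i^H$.
\end{description}

Let us check that this is enough. By induction, each $H$ has a good colouring that respects its frame. Together with the colouring of $Z$, these give a colouring of $C$, which respects the original frame by (a). By (b), no edge between $Z$ and $C-Z$ has both ends of the same colour. Hence every connected monochromatic subset of $C$ lies in $Z$ or in a single component of $G[C-Z]$. As $K_s$ is connected, the colouring of $C$ is good.

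Let $\mc A=\{P_i:i\in I\}$ and $\mc B=\{P_j:j\in J\}$, and let $A=X_C(\mc A)$ and $B=X_C(\mc B)$. Since $|I\cup J|\leq2k$, we can choose a colour $c\notin I\cup J$. There are three cases, of which the first two are the steps of Norin's argument.

\vskip 5pt
\noindent\emph{Case 1: there is a $(P_i,P_j)$-link in $C$ for some $i\in I$ and $j\in J$.}

Let $Z$ be the vertex set of the link, and let $p$ be the end that touches $P_i$. Give $p$ colour $j$, and give the other vertices of $Z$ colour $i$. The vertex $p$ does not touch $P_j$, and no other vertex of $Z$ touches $P_i$, so this colouring respects the frame. Both of its classes induce paths, so it is good because $s\geq3$.

For each $H$, form the new frame by replacing $P_i$ with $P_i\cup Z$ and $P_j$ with $P_j\cup Z$. Both new sets are connected. Since $Z$ is disjoint from all the sets of the old frame, and only one set in each model has been enlarged, we still have two models. Conditions (a) and (b) hold.

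\vskip 5pt
\noindent\emph{Case 2: either $A\neq\emptyset$ and $|I|<k$, or $B\neq\emptyset$ and $|J|<k$.}

By symmetry we may assume the former. Choose $x\in A$, let $Z=\{x\}$, and give $x$ colour $c$. This colouring is good and respects the frame.

For each $H$, form the new frame by adding $c$ to $I$, with $P^H_c=\{x\}$, and leaving the other sets unchanged. As $x$ touches every member of $\mc A$ and $|I|<k$, this is a $k$-frame for $H$. It satisfies (a) and (b).

\vskip 5pt
\noindent\emph{Case 3: neither of the previous cases applies.}

By Lemma~\ref{l:nolink}(i), the set $A\cup B$ meets every $(\mc A\cup\mc B)$-connector in $C$. Let $Z\subseteq A\cup B$ be minimal with this property. By Lemma~\ref{l:replace}, $Z\neq\emptyset$. Give every vertex of $Z$ colour $c$. This colouring respects the frame, as $c$ is not an index. Since Cases 1 and 2 do not apply, the hypotheses of Corollary~\ref{c:free} hold, and so the colouring is good.

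Let $H$ be a component of $G[C-Z]$. By Lemma~\ref{l:replace}, there are an index $r$ such that $P_r$ does not touch $H$, and a connected set $R'$ with
$$P_r\cup Z\subseteq R'\subseteq P_r\cup(C-H).$$
By symmetry we may assume that $r\in I$. Form the new frame by replacing $I$ with $(I-\{r\})\cup\{c\}$, setting $P_c^H=R'$, and leaving the other sets unchanged.

For each $i\in I-\{r\}$, the set $R'$ is disjoint from $P_i$ because $R'\subseteq P_r\cup C$, and it touches $P_i$ because it contains $P_r$. Also $R'\cap H=\emptyset$, and neither model has changed in size. So this is a $k$-frame for $H$. The only index removed is $r$, and $P_r$ does not touch $H$, so (a) holds. Finally, (b) holds because $Z\subseteq R'$.
\end{proof}

The theorem follows by starting from the empty frame.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $k=t-s$. Apply Lemma~\ref{l:main} to each component of $G$, using the $k$-frame with $I=J=\emptyset$. The resulting colourings together form a colouring of $V(G)$ with at most $2k+1$ colours, in which every class induces a graph with no $K_s$ minor.
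\end{proof}

\end{document}
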